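\documentclass[12pt]{amsart}

\usepackage[margin=2.3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\alph*), ref=(\alph*), itemsep=0em}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\csigma}{c\sigma}
\newcommand{\spann}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
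\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Concise secant varieties and commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jagie{\l}{\l}a and Jelisiejew showed that the $r$-th concise secant variety of a Segre product is smooth for $r\leq 3$, and that for $r=4$ its only singularity is the cone over $\Gr(2,6)$, which one blow-up resolves. We give a short proof by linear algebra, valid over every field and for any number of factors. It uses no Hilbert or Quot schemes, no classification of tensors or modules, and no computer. We also determine exactly when the singularity occurs.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_1,\ldots,V_d$ be nonzero finite-dimensional vector spaces over a field $\kk$, with $d\geq 3$. The tensors of border rank at most $r$ form the secant variety
\[
    \sigma_r=\overline{\Big\{\big[\textstyle\sum_{\nu=1}^r v_{1\nu}\otimes\cdots\otimes v_{d\nu}\big]\ \Big|\ v_{i\nu}\in V_i\Big\}}\subseteq \PP(V_1\otimes\cdots\otimes V_d).
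\]
Its singularities are hard to describe; see \cite{MOZ} for $r=2$ and \cite{BL} for $r=3$. Jagie{\l}{\l}a and Jelisiejew \cite{JJ} constructed a projective variety $\rho\colon\csigma_r\to\sigma_r$ over it, the \emph{concise secant variety}, and determined its singularities for $r\leq 4$. (Other models for $r\leq 3$ appear in \cite[\S5.2]{She}.) Their proof \cite[\S3.6.1]{JJ} draws on
\begin{itemize}
    \item normal forms of tensors for $r\leq 3$, and a genericity property for $r=4$ which is stated there without proof,
    \item a comparison of tensors with points of Hilbert and Quot schemes, followed by theorems of Fogarty and Katz on the Hilbert schemes,
    \item the classification of modules of degree four and of their degenerations, followed by a computer calculation of a versal deformation.
\end{itemize}
In this article we prove their theorem without any of these. Apart from textbook material, we quote only the fact that the cone over a Grassmannian is Cohen--Macaulay.

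\subsection{Overview of the argument}

There are three steps.
\begin{enumerate}
    \item Choosing frames replaces $\csigma_r$ by the variety $Y_r$ of concise tensors of border rank $r$ in $(\kk^r)^{\otimes d}$, see \S\ref{sec:concise}. This step follows \cite{JJ}.
    \item For $r\leq 4$, each tensor in $Y_r$ contracts to an invertible matrix. This eliminates $d$ and replaces $Y_r$ by a variety $\Red_r$ of commutative algebras of $r\times r$ matrices, see \S\ref{sec:tensors}.
    \item For $r\leq 4$, dimension counts identify explicit affine charts of $\Red_r$. The charts miss a single family of points, where the Jacobian criterion is easy to apply, see \S\ref{sec:reductions}.
\end{enumerate}

\subsection{Singularities and their resolutions}

Let $C\subseteq\Aff^{15}$ be the affine cone over the Grassmannian $\Gr(2,6)\subseteq\PP^{14}$. It has dimension $9$ and is singular exactly at its vertex. The following is \cite[Theorem~1.1]{JJ}. We prove it in \S\ref{sec:singularities}.

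\begin{theorem}\label{thm:main}
Let $\kk$ be any field and let $d\geq 3$.
\begin{enumerate}
    \item\label{it:smooth} If $r\leq 3$, then $\csigma_r$ is smooth.
    \item\label{it:four} Each singular point of $\csigma_4$ is smoothly equivalent to the vertex of $C$. The variety $\csigma_4$ is normal and Gorenstein, so Cohen--Macaulay, and its singularities are rational and terminal. Its blow-up $\widetilde{\csigma}_4$ along the reduced singular locus is smooth. The singular locus is nonempty if and only if
    \begin{equation}\label{eq:format}
        (\dim V_2-1)+\cdots+(\dim V_d-1)\geq 3,
    \end{equation}
    and then it has codimension $9$.
    \item\label{it:resolution} If $\rho$ is birational, then $\sigma_r$ is resolved by $\csigma_r$ for $r\leq 3$ and by $\widetilde{\csigma}_4$ for $r=4$. This applies when $\dim V_i\geq r$ for all $i$, and also whenever $\csigma_r$ is nonempty and the Segre variety is $r$-identifiable.
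\end{enumerate}
\end{theorem}

In \cite{JJ} the variety $\csigma_4$ is said to be singular with no hypothesis on the dimensions. Condition \eqref{eq:format} is a small correction to this: if all $\dim V_i\geq 2$, it fails only for $d=3$ and $\dim V_2=\dim V_3=2$.

\subsection{Contractions}

Fix an $r$-dimensional vector space $W$ and put $M=W^\vee$. We view a tensor in $W^{\otimes d}$ as a multilinear form on $M^d$. A \emph{contraction} is obtained by substituting vectors into some of its slots, and its \emph{order} is the number of remaining slots.

\begin{theorem}\label{thm:contraction}
For all $r$ and $d\geq 3$, every $T\in Y_r$ has a concise contraction of some order $s$ with $2\leq s\leq\max(2,r-2)$.
\end{theorem}

For $r=4$ this is the genericity property mentioned above. The proof uses the algebra that acts on a tensor of minimal border rank, an idea from \cite{JLP}, and an elementary lemma on multilinear forms. Lemmas of this kind are familiar in algebraic complexity as rank concentration after a generic shift; compare \cite{ASS} and \cite[\S6]{PSV}. The passage from an invertible contraction to commuting matrices goes back to Strassen \cite{Str}; see also \cite{LM, JLP}.

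\subsection{Varieties of reductions}

Call a subalgebra of $\End(M)$ \emph{split} if it consists of all operators that are diagonal in some basis. The \emph{variety of reductions} $\Red_r\subseteq\Gr(r,\End(M))$ is the closure of the set of split subalgebras. Its points are commutative unital subalgebras, since this is a closed condition. A split subalgebra amounts to a set of $r$ independent lines in $M$, so $\Red_r$ is irreducible of dimension $r^2-r$. Put $A_0=\kk[x,y,z]/(x,y,z)^2$.

\begin{theorem}\label{thm:reductions}
The variety $\Red_r$ is smooth for $r\leq 3$. The singular points of $\Red_4$ are exactly the subalgebras $A\simeq A_0$ for which the module $M$ is isomorphic to $A$ or $A^\vee$. Each of them has an open neighbourhood isomorphic to $\Aff^3\times C$.
\end{theorem}

This statement is essentially known. Iliev and Manivel \cite{IM} found the singular locus and its tangent cones over $\mathbb{C}$, using a list of the fourteen orbits in $\Red_4$. The chart $\Aff^3\times C$ is the one Katz \cite{Katz} found on the Hilbert scheme of four points; see also \cite{HMS}. Our proof needs no list of orbits. It borrows the description of algebras by structure constants (see \cite{Poonen}), the form $\det(1,x,y,xy)$ from the theory of quartic rings of Bhargava \cite{Bha} and Wood \cite{Wood}, and the potential $\tr(N_0[N_1,N_2])$, which is standard in Donaldson--Thomas theory \cite{BBS}.

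\medskip

All our varieties and maps come by base change from the prime field. That field is perfect, so reduced structures commute with base change, and a smooth equivalence over its algebraic closure is defined over a finite \'etale extension. We therefore assume from now on that $\kk$ is algebraically closed, of any characteristic.

\section{Concise secant varieties}\label{sec:concise}

In this section we recall the construction of $\csigma_r$ and compare it with $Y_r$. The results are from \cite{JJ}, and we include proofs to keep the article self-contained.

The $i$-th \emph{flattening} of a tensor in $V_1\otimes\cdots\otimes V_d$ is the induced map $V_i^\vee\to\bigotimes_{j\neq i}V_j$. The tensor is \emph{$i$-concise} if this map is injective, and \emph{concise} if this holds for all $i$. A \emph{unit tensor} in $W^{\otimes d}$ is a tensor
\begin{equation}\label{eq:unit}
    \sum_{\nu=1}^r w_{1\nu}\otimes\cdots\otimes w_{d\nu},\qquad\text{where } (w_{i\nu})_\nu \text{ is a basis of $W$ for each } i.
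\end{equation}
Unit tensors form a dense $\GL(W)^d$-orbit in $Y_r$, so $Y_r$ is irreducible. Two pointed varieties are \emph{smoothly equivalent} if a third one maps smoothly to both. Fibre products show that this relation is transitive.

\begin{definition}
Let $X_0=\PP(V_1\otimes\cdots\otimes V_d)$ and let $T_0$ be the tautological section of $(V_1\otimes\OO(1))\otimes V_2\otimes\cdots\otimes V_d$. For $i=1,\ldots,d$, let $X_i\to X_{i-1}$ be the closed subscheme of a Grassmann bundle that parameterises the rank $r$ subbundles
\[
    \UU_i^\vee\subseteq\UU_1\otimes\cdots\otimes\UU_{i-1}\otimes V_{i+1}\otimes\cdots\otimes V_d
\]
through which the $i$-th flattening of $T_{i-1}$ factors. Let $T_i$ be this inclusion, viewed as a section of $\UU_1\otimes\cdots\otimes\UU_i\otimes V_{i+1}\otimes\cdots\otimes V_d$. The \emph{concise secant variety} $\csigma_r\subseteq X_d$ is the reduced closed subscheme where $T_d$ has border rank at most $r$, and $\rho$ is its projection to $X_0$.
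\end{definition}

Below, a linear map $\varphi_i\colon W\to V_i$ acts on the $i$-th factor of a tensor. Consider the open subset $\Omega\subseteq W^{\otimes d}\times\prod_i\Hom(W,V_i)$ of tuples $(T,\varphi)=(T,\varphi_1,\ldots,\varphi_d)$ such that
\begin{equation}\label{eq:omega}
    \varphi_1\neq 0\qquad\text{and}\qquad\varphi_{i+1}\cdots\varphi_dT\text{ is $i$-concise for } i=1,\ldots,d.
\end{equation}
These conditions force $T$ to be concise.

\begin{proposition}[Frames]\label{prop:frames}
There is a principal $\mathbb{G}_m\times\GL(W)^d$-bundle $\Omega\to X_d$, whose composite with $X_d\to X_0$ sends $(T,\varphi)$ to $[\varphi_1\cdots\varphi_dT]$. The preimage of $\csigma_r$ is $\Omega\cap(Y_r\times\prod_i\Hom(W,V_i))$. In particular, the point of $\csigma_r$ under $(T,\varphi)$ is smoothly equivalent to $T\in Y_r$.
\end{proposition}

\begin{proof}
Take the bundle over $X_d$ of trivialisations $\OO(1)\simeq\OO$ and $\UU_i\simeq\OO\otimes W$. We describe its points over an arbitrary base scheme. A point of $X_0$ with a trivialisation of $\OO(1)$ is a nowhere zero tensor $T_0$. A trivialised subbundle $\UU_i^\vee$ is a tensor $T_i$ that is $i$-concise on each fibre. The flattening of $T_{i-1}$ factors through it exactly when $T_{i-1}=\varphi_iT_i$ for some $\varphi_i$, which is then unique. So all the data are determined by $T=T_d$ and $\varphi$. Since $T_1$ is $1$-concise, $T_0\neq 0$ is equivalent to $\varphi_1\neq0$. Thus the bundle is $\Omega$. The preimage of $\csigma_r$ has the stated points, and it is reduced because it is smooth over $\csigma_r$.
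\end{proof}

It follows that $\csigma_r$, if nonempty, is irreducible, and that the projective morphism $\rho$ maps it onto $\sigma_r$. Recall that a general point of the \emph{abstract secant variety} $\mathrm{A}\sigma_r$ is an unordered $r$-tuple of rank one tensors, up to a common scalar. The Segre variety is \emph{$r$-identifiable} if the sum map $\mathrm{A}\sigma_r\to\sigma_r$ is birational.

\begin{lemma}\label{lem:birational}
The map $\rho$ is birational in both situations named in Theorem~\ref{thm:main}\ref{it:resolution}.
\end{lemma}

\begin{proof}
Suppose that $\dim V_i\geq r$ for all $i$. On a dense open subset of $\sigma_r$ all flattenings have rank $r$. Over this subset $\UU_1^\vee$ must be the image of the first flattening. Then $\varphi_1$ is injective, so $T_1$ has the same flattening ranks and border rank as $T_0$. Repeating this for $i=2,\ldots,d$ shows that $\rho$ is an isomorphism over this subset.

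In the second situation, fix a unit tensor $T=\sum_\nu w_\nu^{\otimes d}$. Its orbit is dense in $Y_r$, so $\varphi\mapsto(T,\varphi)$ gives a dominant rational map $\prod_i\Hom(W,V_i)\dashrightarrow\csigma_r$. Birationally, $\mathrm{A}\sigma_r$ is the quotient of the source by those rescalings and permutations of the $w_\nu$ that preserve $[T]$. They act by changes of frame, so the sum map factors into dominant maps $\mathrm{A}\sigma_r\dashrightarrow\csigma_r\to\sigma_r$. If the composite is birational, then so is $\rho$.
\end{proof}

\section{Minimal border rank tensors}\label{sec:tensors}

In this section we prove Theorem~\ref{thm:contraction} and use it to pass from $Y_r$ to $\Red_r$.

\subsection{Concise contractions}

\begin{lemma}\label{lem:slots}
Let $S$ be a space of multilinear forms on $M^d$, of dimension $t\geq 1$. There is a set $I$ of at most $t-1$ slots such that, for general $u\in M^d$, substituting $u_i$ into every slot $i\notin I$ is injective on $S$.
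\end{lemma}

\begin{proof}
For any set of slots $I$, let $K_I(u)\subseteq S$ be the kernel of this substitution. It shrinks as $I$ grows, and it does not depend on $u_i$ for $i\in I$. Let $U\subseteq M^d$ be the dense open set on which every $\dim K_I(u)$ takes its minimal value $k_I$. We have $k_\emptyset=t-1$. Starting from the empty set, add slots to $I$ one at a time for as long as some addition lowers $k_I$. We end with $|I|\leq t-1$ and
\[
    K_I(u)=K_{I\cup\{j\}}(u)\qquad\text{for all $j$ and all } u\in U.
\]
The right hand side does not depend on $u_j$. Hence $K_I$ takes the same value at any two points of $U$ that differ in only one slot.

Fix $u\in U$. For general $v\in M^d$, all the points $(v_1,\ldots,v_j,u_{j+1},\ldots,u_d)$ lie in $U$, because this is an open condition that holds for $v=u$. So $K_I(u)=K_I(v)$. A form in $K_I(u)$ thus vanishes at a general point $v$, and so it is zero.
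\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
There is an $r$-dimensional commutative unital subalgebra $A\subseteq\End(M)^d$ such that, for each $a=(a_1,\ldots,a_d)\in A$, the form
\begin{equation}\label{eq:balanced}
    (aT)(m_1,\ldots,m_d):=T(m_1,\ldots,a_im_i,\ldots,m_d)
\end{equation}
does not depend on $i$. Indeed, such pairs $(T,A)$ form a closed subset of $Y_r\times\Gr(r,\End(M)^d)$. Its image in $Y_r$ is closed. The image contains each unit tensor \eqref{eq:unit}: let $\kk^r$ act diagonally in the $d$ dual bases. So it is all of $Y_r$.

Since $T$ is concise, the map $a\mapsto aT$ is injective. The nilradical $\nn$ of $A$ has dimension at most $r-1$. Let $I$ be the set given by Lemma~\ref{lem:slots} for $S=\nn T$, or the empty set if $\nn=0$. If $|I|<2$, enlarge $I$ to two elements. After renumbering, $I=\{1,\ldots,s\}$ with $2\leq s\leq\max(2,r-2)$.

Choose a general $u\in M^d$. In particular, $(aT)(u)\neq 0$ for each of the finitely many nonzero idempotents $a\in A$. Fix $i>s$. If $a_iu_i=0$, then substituting $u_i$ kills $aT$. So the ideal $\{a\in A\mid a_iu_i=0\}$ contains no nonzero idempotent and, by the choice of $I$, no nonzero nilpotent. In a product of local Artinian rings such an ideal is zero. Comparing dimensions, we see that every vector of $M$ has the form $a_iu_i$ with $a\in A$.

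Suppose that $T(m,-,\ldots,-,u_{s+1},\ldots,u_d)=0$. Take any $m_2,\ldots,m_d\in M$. For each $i>s$, write $m_i=a_iu_i$ for some $a\in A$ and use \eqref{eq:balanced} to move $a$ to the second slot. This gives $T(m,m_2,\ldots,m_d)=0$, so $m=0$. Hence the contraction is $1$-concise, and the other slots of $I$ are treated in the same way.
\end{proof}

\subsection{Algebras from invertible contractions}

\begin{proposition}\label{prop:charts}
Fix nonzero $u_3,\ldots,u_d\in M$. Let $Y'\subseteq Y_r$ be the open set where the bilinear form $T(-,-,u_3,\ldots,u_d)$ is nondegenerate. Let $P$ be the variety of tuples $(A,\beta,g_3,\ldots,g_d)$, where $A\in\Red_r$, $\beta$ is a nondegenerate bilinear form on $M$, and $g_i\colon M\to A$ are linear isomorphisms with $g_i(u_i)=1$. Then $P\to\Red_r$ is smooth and surjective, and the formula
\begin{equation}\label{eq:chart}
    T(m_1,\ldots,m_d)=\beta\big(g_3(m_3)\cdots g_d(m_d)\,m_1,\ m_2\big)
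\end{equation}
defines an isomorphism $P\to Y'$.
\end{proposition}

\begin{proof}
The space $P$ is open in an affine bundle over $\Red_r$ and meets each fibre. So $P\to\Red_r$ is smooth and surjective, and the tuples with $A$ split are dense in $P$. For such tuples, expanding $m_1$ in an eigenbasis of $A$ shows that \eqref{eq:chart} has rank at most $r$. Hence it always has border rank at most $r$. Moreover,
\begin{equation}\label{eq:inverse}
\begin{aligned}
    \beta(m_1,m_2)&=T(m_1,m_2,u_3,\ldots,u_d),\\
    \beta(g_i(m)m_1,m_2)&=T(m_1,m_2,u_3,\ldots,u_{i-1},m,u_{i+1},\ldots,u_d).
\end{aligned}
\end{equation}
So $T$ is concise, and we obtain a morphism $P\to Y'$.

Conversely, for $T\in Y'$ use \eqref{eq:inverse} to define $\beta$ and $g_i\colon M\to\End(M)$. They depend regularly on $T$, and $g_i(u_i)=1$. If $T$ is a unit tensor \eqref{eq:unit}, then nondegeneracy of $\beta$ means that all $w_{i\nu}(u_i)$ are nonzero. In the basis dual to $(w_{1\nu})_\nu$, the operator $g_i(m)$ is then diagonal with entries $w_{i\nu}(m)/w_{i\nu}(u_i)$. So for unit tensors \eqref{eq:chart} holds, and all the $g_i(M)$ are the same split subalgebra.

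By density, \eqref{eq:chart} holds on all of $Y'$. Conciseness of $T$ now shows that each $g_i$ is injective, so $T\mapsto g_i(M)$ is a morphism to $\Gr(r,\End(M))$. By density again, these morphisms coincide and take values in $\Red_r$. This gives the inverse $Y'\to P$.
\end{proof}

\section{Varieties of reductions}\label{sec:reductions}

In this section we prove Theorem~\ref{thm:reductions}. We assume throughout that $r\leq 4$.

\subsection{Cyclic points}

A point $A\in\Red_r$ is \emph{cyclic} if $Ae=M$ for some $e\in M$. For a fixed $e\neq 0$ this condition defines a nonempty open subset $R_e\subseteq\Red_r$.

\begin{proposition}\label{prop:cyclic}
For $r\leq 3$ the variety $R_e$ is an affine space. For $r=4$ it is isomorphic to $\Aff^3\times C$, and its singular points are the algebras isomorphic to $A_0$.
\end{proposition}

\begin{proof}
For $A\in R_e$, the bijection $a\mapsto ae$ makes $M$ a commutative associative algebra with unit $e$, and $A$ is recovered as its space of multiplication operators. This identifies $R_e$ with a closed subvariety of the affine variety of all such multiplications. Choose a decomposition $M=\kk e\oplus E$ and write
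\[
    xy=b(x,y)e+c(x,y)\qquad\text{for } x,y\in E,
\]
where $b\colon E\times E\to\kk$ and $c\colon E\times E\to E$ are symmetric and bilinear. For $r\leq 2$ the pairs $(b,c)$ form a space of dimension $r^2-r=\dim R_e$, so $R_e$ is that whole space.

Let $r\geq 3$. The $E$-component of $(xy)z=x(yz)$ reads
\[
    b(x,y)z-b(y,z)x=c(x,c(y,z))-c(c(x,y),z).
\]
Taking $z$ independent of $x$ expresses $b$ as a polynomial function of $c$. Hence $R_e$ is a closed subvariety of the vector space of all maps $c$. For $r=3$ both have dimension $6$, so they are equal.

For $r=4$, let $Q$ be the six-dimensional space of quadratic forms on $E$. We view $Q\otimes Q$ as the space of biquadratic forms on $E\times E$, and $C$ as its subvariety of elements $q\wedge q'=q\otimes q'-q'\otimes q$. Define a linear map $c\mapsto\Phi(c)\in Q\otimes Q$ by
\[
    \Phi(c)(x,y)=\det\nolimits_E(x,y,c(x,y))=\det\nolimits_M(e,x,y,xy).
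\]

\emph{We claim that $\Phi(R_e)\subseteq C$.} By density it suffices to treat an algebra $M\simeq\kk^4$. Adding multiples of $e=(1,1,1,1)$ to $x$ and $y$ does not change the determinant, so we may make their last coordinates zero. The other three are linear coordinates on $E$. Up to a scalar, $\Phi(c)(x,y)$ equals
\[
    \det\begin{pmatrix}x_1&y_1&x_1y_1\\ x_2&y_2&x_2y_2\\ x_3&y_3&x_3y_3\end{pmatrix}=q(x)q'(y)-q'(x)q(y),
\]
where $q(x)=x_2(x_1-x_3)$ and $q'(x)=x_3(x_1-x_2)$.

\emph{We claim that $\ker\Phi$ consists of the maps $c_\ell(x,y)=\ell(x)y+\ell(y)x$ with $\ell\in E^\vee$.} These maps lie in the kernel. Conversely, let $\Phi(c)=0$. For independent $x,y$, the plane $\spann{x,y}$ contains $c(x,y)$, and so also $c(x,x)=c(x,x+y)-c(x,y)$. Varying $y$, we get $c(x,x)\in\kk x$. Thus $c(x,-)$ acts on $E/\kk x$ and preserves every line, so it acts by a scalar $\ell(x)$. The function $\ell$ is linear on each plane $L\subseteq E$, since $c(x,y)\equiv\ell(x)y$ modulo $L$ for $x\in L$ and a fixed $y\notin L$. So $\ell$ is linear, and the symmetry of $c$ gives $c=c_\ell$.

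Choose a linear projection $\lambda$ onto $\ker\Phi\simeq\Aff^3$. The injective linear map $(\lambda,\Phi)$ embeds $R_e$ as a closed subvariety of $\Aff^3\times C$. Both are reduced and irreducible of dimension $12$, so they are equal. The singular points are the $c_\ell$. Finally, $c_\ell$ comes from the algebra in which the hyperplane $\{x-\ell(x)e\mid x\in E\}$ has square zero, and these are exactly the algebras isomorphic to $A_0$.
\end{proof}

Transposition, in any basis of $M$, is an automorphism of $\Red_r$ that replaces the module $M$ by $M^\vee$. So Proposition~\ref{prop:cyclic} also describes the points for which $M^\vee$ is cyclic.

\subsection{Exceptional points}

Call $A\in\Red_r$ \emph{exceptional} if neither $M$ nor $M^\vee$ is a cyclic $A$-module. Both the shape of these points and their smoothness follow from one observation.

\begin{lemma}\label{lem:twobytwo}
Let $H$ be a three-dimensional space of $2\times 2$ matrices. Then $H$ contains an invertible matrix. If a $2\times2$ matrix $w$ satisfies $awb=bwa$ for all $a,b\in H$, then $w=0$.
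\end{lemma}

\begin{proof}
The determinant is an irreducible quadric, so $H$ contains an invertible $h$. Replacing $H$ by $h^{-1}H$ and $w$ by $wh$, we may assume that $1\in H$. Then $w$ commutes with $H$. The centraliser of a nonscalar $2\times 2$ matrix has dimension two. Therefore $w$ is scalar and $H$ is not commutative, and so $w=0$.
\end{proof}

\begin{lemma}\label{lem:shape}
If $A$ is exceptional, then $r=4$ and, in a suitable basis,
\[
    A=\kk\cdot 1\oplus\begin{pmatrix}0&H\\0&0\end{pmatrix},
\]
where $H$ is a three-dimensional space of $2\times 2$ matrices containing the identity.
\end{lemma}

\begin{proof}
By Nakayama's lemma there are maximal ideals $\mm,\mm'$ of $A$ such that $M/\mm M$ and $S=\{m\in M\mid\mm'm=0\}$ both have dimension at least two. If $\mm\neq\mm'$, then $r\leq4$ forces $M\simeq(A/\mm)^2\oplus(A/\mm')^2$. This gives $\dim A=2$ and $\dim M=4$, a contradiction. So $\mm=\mm'$, and $\mm$ is identified with a subspace $H\subseteq\Hom(M/S,\mm M)$.

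Now $\dim H=r-1\geq1$, while $M/S$ and $\mm M$ have dimension at most $r-2$. This is only possible if $r=4$ and both have dimension two. The product of $a,b\in\mm$ is $awb$, where $w\colon\mm M\to M/S$ is the natural map. Since $A$ is commutative, Lemma~\ref{lem:twobytwo} gives $w=0$, so $\mm M=S$. It remains to choose bases of $S$ and of a complement in which an invertible element of $H$ becomes the identity.
\end{proof}

\begin{proposition}\label{prop:exceptional}
The variety $\Red_4$ is smooth at every exceptional point $A$.
\end{proposition}

\begin{proof}
Let $Z\subseteq\End(M)^3=\Aff^{48}$ be the locally closed variety of triples $(N_0,N_1,N_2)$ such that $1,N_0,N_1,N_2$ is a basis of a member of $\Red_4$. It is open in a vector bundle of rank $12$ over $\Red_4$, so $\dim Z=24$. The entries of the three commutators $[N_i,N_j]$ vanish on $Z$. It suffices to show that their Jacobian matrix has rank $24$ at one point of $Z$ over $A$.

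Take a basis $a_0=1,a_1,a_2$ of the space $H$ from Lemma~\ref{lem:shape}. Use the entries of $2\times2$ blocks $p_i,q_i,s_i,z_i$ as coordinates centred at the corresponding point, so that
\[
    N_i=\begin{pmatrix}p_i&a_i+s_i\\ z_i&q_i\end{pmatrix},\qquad
    N_iN_j=\begin{pmatrix}a_iz_j&a_iq_j+p_ia_j\\ 0&z_ia_j\end{pmatrix}+\text{quadratic terms}.
\]
The diagonal blocks of the commutators give the linear equations $a_iz_j=a_jz_i$ and $z_ia_j=z_ja_i$. The second family gives $z_j=z_0a_j$. The first then reads $a_iz_0a_j=a_jz_0a_i$, so $z_0=0$ by Lemma~\ref{lem:twobytwo}, and all $z_j$ vanish. These equations thus have rank $12$, and they involve only $z$.

The upper right blocks give linear equations that involve only $p$ and $q$. To find their rank, consider
\[
    f=\tr(N_0[N_1,N_2])=\tr(N_1[N_2,N_0])=\tr(N_2[N_0,N_1]).
\]
The derivatives of $f$ with respect to $p,q$ are the entries of the diagonal blocks of the commutators. Its derivatives with respect to $z$ are the entries of the upper right blocks. So the coefficient matrices of our two linear systems are $\partial^2f/\partial(p,q)\,\partial z$ and its transpose. The second system therefore has rank $12$ too, and the total rank is $24$.
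\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reductions}]
Each point of $\Red_r$ is cyclic, the transpose of a cyclic point, or exceptional. Apply Proposition~\ref{prop:cyclic} in the first two cases, and Lemma~\ref{lem:shape} with Proposition~\ref{prop:exceptional} in the third.
\end{proof}

\section{Singularities of concise secant varieties}\label{sec:singularities}

In this section we combine the three steps.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Local structure.} Let $r\leq 4$. By Proposition~\ref{prop:frames}, each point of $\csigma_r$ is smoothly equivalent to some $T\in Y_r$. By Theorem~\ref{thm:contraction}, this tensor contracts to a nondegenerate bilinear form. Permuting the slots is an automorphism of $Y_r$, so Proposition~\ref{prop:charts} shows that $T$ is smoothly equivalent to a point of $\Red_r$. Theorem~\ref{thm:reductions} now gives \ref{it:smooth} and the first sentence of \ref{it:four}. In particular, the singular locus of $\csigma_4$ has codimension $\dim C=9$ at each of its points.

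\emph{The cone.} We recall a standard computation; compare \cite[\S3.1]{Kol}. Put $G=\Gr(2,6)$, so that $\dim G=8$ and $\omega_G=\OO_G(-6)$. Over any field the cone $C$ is Cohen--Macaulay \cite{Hoc}. Hence it is normal, and $H^i(G,\OO_G(n))=0$ for $0<i<8$ and all $n$. By Serre duality, $H^8(G,\OO_G(n))=0$ for $n\geq-5$.

Let $\xi\colon\widetilde C\to C$ be the blow-up of the vertex. Then $\widetilde C$ is the total space of $\OO_G(-1)$, so it is smooth, and the exceptional divisor $D$ is the zero section. The canonical bundle of $\widetilde C$ is the pullback of $\OO_G(-5)$, which is $\OO(5D)$. So $\omega_C$ is trivial and $K_{\widetilde C}=\xi^*K_C+5D$, which shows that $C$ is Gorenstein and terminal. For $i>0$, the sheaves $R^i\xi_*\OO_{\widetilde C}$ and $R^i\xi_*\omega_{\widetilde C}$ are given by sums of the groups $H^i(G,\OO_G(n))$ with $n\geq-5$. They vanish, so the singularity is rational.

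Normality and the Gorenstein property are invariant under smooth equivalence. The reduced singular locus, its blow-up, the relative canonical divisor and the higher direct images all commute with smooth base change. So $\csigma_4$ and its blow-up have the properties just found for $C$ and $\widetilde C$. With Lemma~\ref{lem:birational}, this also proves \ref{it:resolution}.

\emph{Existence of singular points.} By Theorem~\ref{thm:reductions} and \eqref{eq:chart}, the singular points of $Y_4$ are the tensors isomorphic, up to the order of the slots, to
\[
    \mu\colon A_0^\vee\times A_0\times\cdots\times A_0\to\kk,\qquad\mu(\alpha,a_2,\ldots,a_d)=\alpha(a_2\cdots a_d).
\]
We must decide when such a tensor extends to a tuple satisfying \eqref{eq:omega}. Let $L_i$ denote the image of $\varphi_i^\vee$, so that applying $\varphi_i$ restricts the $i$-th argument to $L_i$.

If \eqref{eq:format} holds, take $T=\mu$ and any $\varphi_1\neq0$. Choose $\varphi_2,\ldots,\varphi_d$ so that $L_2,\ldots,L_d$ all contain $1$ and together span $A_0$. Since $\mu(\alpha,1,\ldots,a,\ldots,1)=\alpha(a)$, the conditions \eqref{eq:omega} hold. Hence $\csigma_4$ is singular.

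Suppose that \eqref{eq:format} fails and that such a tuple exists. The $1$-conciseness in \eqref{eq:omega} says that the products $L_2\cdots L_d$ span the dual of the first slot. Thus $\prod_{i\geq2}\dim V_i\geq4$, which together with the failure of \eqref{eq:format} gives $\dim V_i\leq2$ for all $i\geq2$. If $A_0^\vee$ occupies a slot $j\geq2$, then $L_j$ generates the module $A_0^\vee$. This is impossible, as that module needs three generators. If $A_0^\vee$ occupies the first slot, then the products span $A_0$, so each of $L_2,\ldots,L_d$ contains a unit. Dividing by it, we may assume $1\in L_i$. The maximal ideal has square zero, so the products span only $L_2+\cdots+L_d$. This space has dimension at most $1+\sum_{i\geq2}(\dim V_i-1)\leq3$, a contradiction.
\end{proof}

{\small
\begin{thebibliography}{MOZ15}

\bibitem[ASS13]{ASS} M.~Agrawal, C.~Saha, N.~Saxena, \emph{Quasi-polynomial hitting-set for set-depth-$\Delta$ formulas}, Proceedings of STOC 2013, 321--330.

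\bibitem[BBS13]{BBS} K.~Behrend, J.~Bryan, B.~Szendr\H{o}i, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. 192 (2013), 111--160.

\bibitem[Bha04]{Bha} M.~Bhargava, \emph{Higher composition laws III: The parametrization of quartic rings}, Ann. of Math. 159 (2004), 1329--1360.

\bibitem[BL14]{BL} J.~Buczy\'nski, J.~M.~Landsberg, \emph{On the third secant variety}, J. Algebraic Combin. 40 (2014), 475--502.

\bibitem[HMS21]{HMS} J.~D.~Hauenstein, L.~Manivel, B.~Szendr\H{o}i, \emph{On the equations defining some Hilbert schemes}, arXiv:2103.16363.

\bibitem[Hoc73]{Hoc} M.~Hochster, \emph{Grassmannians and their Schubert subvarieties are arithmetically Cohen--Macaulay}, J. Algebra 25 (1973), 40--57.

\bibitem[IM05]{IM} A.~Iliev, L.~Manivel, \emph{Varieties of reductions for $\mathfrak{gl}_n$}, in: Projective varieties with unexpected properties, de Gruyter, 2005; arXiv:math/0501329.

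\bibitem[JJ26]{JJ} J.~Jagie{\l}{\l}a, J.~Jelisiejew, \emph{Unrestrictions and concise secant varieties}, arXiv:2604.24879.

\bibitem[JLP24]{JLP} J.~Jelisiejew, J.~M.~Landsberg, A.~Pal, \emph{Concise tensors of minimal border rank}, Math. Ann. 388 (2024), 2473--2517.

\bibitem[Kat94]{Katz} S.~Katz, \emph{The desingularization of $\mathrm{Hilb}^4\,\PP^3$ and its Betti numbers}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994, 231--242.

\bibitem[Kol13]{Kol} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[LM17]{LM} J.~M.~Landsberg, M.~Micha{\l}ek, \emph{Abelian tensors}, J. Math. Pures Appl. 108 (2017), 333--371.

\bibitem[MOZ15]{MOZ} M.~Micha{\l}ek, L.~Oeding, P.~Zwiernik, \emph{Secant cumulants and toric geometry}, Int. Math. Res. Not. 2015, no.~12, 4019--4063.

\bibitem[Poo08]{Poonen} B.~Poonen, \emph{The moduli space of commutative algebras of finite rank}, J. Eur. Math. Soc. 10 (2008), 817--836.

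\bibitem[PSV22]{PSV} S.~Peleg, A.~Shpilka, B.~L.~Volk, \emph{Tensor reconstruction beyond constant rank}, arXiv:2209.04177.

\bibitem[She26]{She} K.~Sheshadri, \emph{Coefficient-space computation and arithmetic tensor complexity: Deterministic algorithms, integral descent, and smoothability}, arXiv:2612.00999.

\bibitem[Str83]{Str} V.~Strassen, \emph{Rank and optimal computation of generic tensors}, Linear Algebra Appl. 52/53 (1983), 645--685.

\bibitem[Woo11]{Wood} M.~M.~Wood, \emph{Parametrizing quartic algebras over an arbitrary base}, Algebra Number Theory 5 (2011), 1069--1094.

\end{thebibliography}
}

\end{document}
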